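\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Analytical borders of symmetry breaking and collapse \\ in tunnel-coupled atomic condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitons in two tunnel-coupled cigar-shaped condensates, described by nonpolynomial Schr\"{o}dinger equations (NPSEs) with attraction strength $g$ and coupling $\kappa$. The phase diagram of this system was previously known from simulations only. We prove that the symmetric soliton is stable exactly when $g<4/3$ and $\kappa>\kappa_S(g)$, enclose $\kappa_S$ between narrow closed-form bounds, and show that the bifurcation on this line is always subcritical. Stable asymmetric solitons require $\kappa<0.28$ and $g<2/3+2.2\kappa$, so the diagram is completely determined for $\kappa\geq 0.28$. Symmetry breaking, reported earlier to cease at $\kappa\approx 0.108$, precedes the symmetric collapse up to a value $\kappa_*$ between $1.568$ and $1.604$.
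\end{abstract}

\maketitle

\textit{Introduction}. A Bose-Einstein condensate in a symmetric double well may populate the wells unequally \cite{JJ}. For solitons, such \textit{spontaneous symmetry breaking} (SSB) is best understood in two linearly coupled cubic equations, which also model dual-core optical fibers. There the bifurcation point is known exactly \cite{Wright}, while the asymmetric solitons and the subcritical character of the bifurcation were found by numerical and variational methods \cite{VA}, see Ref. \cite{review} for a recent review. Rigorous results on the type of the bifurcation are available for a single equation with a double-well potential \cite{KKP}.

The cubic model misses the collapse of an attractive condensate. This effect is retained by the \textit{nonpolynomial Schr\"{o}dinger equation} (NPSE), whose unit-norm solitons exist up to the interaction strength $g=4/3$ \cite{NPSE}. Salasnich, Malomed and Toigo \cite{SMT} introduced two NPSEs with linear coupling $\kappa$. By relaxation in imaginary time, they divided the $(g,\kappa)$ plane into regions of symmetric solitons (S), asymmetric solitons (A), and collapse (C). They observed a subcritical transition, and an S--C border approaching $g=4/3$ asymptotically. They also concluded that for $\kappa>\kappa_{\max}\approx 0.108$ there are no asymmetric solitons and no SSB, the collapse taking place in the symmetric mode at $g=4/3$. Later works addressed axial double wells and disk-shaped traps \cite{later}, using simulations or a two-mode approximation. To our knowledge, none of the borders of the original diagram has been derived.

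Our aim is to obtain these borders analytically. Trial functions are used below only to prove inequalities, hence the results pertain to exact solutions of the coupled NPSEs. They establish the subcriticality seen in Ref. \cite{SMT}, and correct its conclusion about $\kappa>0.108$.

\textit{The model}. In the absence of an axial potential, the equations are \cite{SMT}
\begin{equation}
i\partial_t\psi_n=-\frac12\partial_z^2\psi_n+\frac{1-\frac32 g|\psi_n|^2}{\sqrt{1-g|\psi_n|^2}}\,\psi_n-\kappa\psi_{3-n},
\end{equation}
with $n=1,2$, $g,\kappa>0$, and total norm $2$. We set $\sqrt g\,(\psi_1,\psi_2)=e^{-i\mu t}(u,v)$, $K=2\kappa$, $\lambda=2(1-\mu)$, and
\begin{equation}
F(x)=2x\left(1-\sqrt{1-x}\right)=\sum_{n\geq2}a_nx^n .
\end{equation}
All $a_n$ are positive, and $a_2,\dots,a_6=1,\frac14,\frac18,\frac5{64},\frac7{128}$. We also write $\varphi=F'$ and $f(u)=u\varphi(|u|^2)$. A \textit{soliton} is a nonzero $H^1$ solution, with $|u|,|v|<1$, of
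\begin{equation}
u''=\lambda u-f(u)-Kv,\quad v''=\lambda v-f(v)-Ku. \label{stat}
\end{equation}
It is a critical point of the rescaled energy
\begin{align}
H=\int\big[&|u'|^2+|v'|^2-2K\,\mathrm{Re}(uv^*)\notag\\
&-F(|u|^2)-F(|v|^2)\big]dz
\end{align}
at fixed $\mathcal N=\int(|u|^2+|v|^2)dz=2g$.

We call a soliton \textit{stable} if it is a local minimum of $H$ at fixed $\mathcal N$, which is the property tested by relaxation in imaginary time. Region C is the set of $(g,\kappa)$ with no stable soliton.

The Vakhitov-Kolokolov (VK) criterion \cite{VK} will be used in the following form. Suppose that, on a smooth family of solitons, the second variation of $H+\lambda\mathcal N$ has one negative eigenvalue, a kernel spanned by the phase and translation modes, and otherwise a positive spectrum separated from zero. Then, at fixed $\mathcal N$ and modulo these modes, it is positive definite if $d\mathcal N/d\lambda>0$, and has a negative direction if $d\mathcal N/d\lambda<0$.

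Put $k^2=\lambda-K$ and $m=1-k^2/2$. Symmetric solitons, $u=v=U$, are those of the single NPSE \cite{NPSE}. They exist for $0<m<1$ and obey
\begin{gather}
(U'/U)^2=2(\sigma-m),\quad \sigma=\sqrt{1-U^2}\in[m,1), \label{U}\\
g=M(k)\equiv 2k-\tfrac23k^3\leq\tfrac43 .
\end{gather}
On the \textit{lower branch}, $k<1$, one has $m=\cos[\frac23\arcsin(3g/4)]$.

\textit{Results}. We will prove the following five statements.

(i) A symmetric soliton is stable if and only if it belongs to the lower branch and $\kappa>\kappa_S(g)$. The function $\kappa_S$ has a positive derivative and satisfies
\begin{equation}
e_0+2\sqrt m\,e_1\leq4\kappa_S\leq e_0+(1+m)e_1 . \label{bounds}
\end{equation}
Here
\begin{equation*}
e_0=\frac{4\gamma-1}{2m}-2m(\gamma^2-1),\quad e_1=2\gamma^2+\gamma-6,
\end{equation*}
and $\gamma$ is the positive root of
\begin{equation}
2m\gamma^2+(m+3)\gamma=6m+4+\frac1{2m^2}. \label{gamma}
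\end{equation}
Table \ref{tab} lists values of these bounds. In particular, $\kappa_*\equiv\kappa_S(4/3)$ lies between $1.568$ and $1.604$.

(ii) For every $0<\kappa<\kappa_*$, asymmetric solitons branch off at $\kappa=\kappa_S(g)$ through a nondegenerate subcritical pitchfork.

(iii) Every stable asymmetric soliton has $\kappa<0.28$ and $g<2/3+2.2\kappa$.

(iv) For $g\leq2/3$ a stable soliton exists at every $\kappa$. A stable asymmetric one exists for $0<\kappa<\kappa_A(g)$, with some $\kappa_A(g)>\kappa_S(g)$, so that there is bistability at each such $g$.

(v) For small $\kappa$, region C begins at $g=2/3+C_0\kappa^2+O(\kappa^4)$, with $C_0>0$ given by Eq. (\ref{C0}).

\begin{table}[b]
\caption{Bounds (\ref{bounds}) on $\kappa_S(g)$, rounded outward. At $g\to0$ both reduce to the cubic result, $3g^2/16$ \cite{Wright}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$g$ & $m$ & lower & upper\\ \hline
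$2/3$ & $\cos(\pi/9)$ & 0.0951 & 0.0953\\
$11/12$ & $7/8$ & 0.209 & 0.211\\
$5\sqrt2/6\approx1.179$ & $3/4$ & 0.485 & 0.488\\
$4/3$ & $1/2$ & 1.568 & 1.604
\end{tabular}
\end{ruledtabular}
\end{table}

By (i) and (iii), for $\kappa\geq0.28$ there is exactly one stable soliton (up to phase and translation) if $g<g_c(\kappa)$, and none otherwise, where
\begin{equation}
g_c(\kappa)=\begin{cases}\kappa_S^{-1}(\kappa)<4/3, & 0.28\leq\kappa<\kappa_*,\\ 4/3, & \kappa\geq\kappa_*.\end{cases}
\end{equation}
For instance, at $\kappa=0.48$ all $g\geq1.18$ belong to region C. We now turn to the proofs.

\medskip
(a) \textit{Stable solitons are positive and single-humped.} Let $L_-$ be the matrix operator with diagonal entries $-\partial_z^2+\lambda-\varphi(|u|^2)$ and $-\partial_z^2+\lambda-\varphi(|v|^2)$, and off-diagonal entries $-K$. Since $F$ is convex, the second variation of $H+\lambda\mathcal N$ does not exceed the quadratic form of $2L_-$. If $L_-$ had a real negative direction $\xi$, the second variation would be negative on the real span of $\xi$ and $i\xi$, which contains a vector tangent to $\mathcal N=\mathrm{const}$. A stable soliton is therefore the ground state of $L_-$, hence $u,v>0$ up to a common phase. Only positive solitons are considered below. For them $\lambda>K$, as otherwise $u+v$ would be concave.

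Next we apply the method of moving planes \cite{planes}. For $z\geq z_0$, let $d_1=u(2z_0-z)-u(z)$, and define $d_2$ similarly from $v$. Fix $z_1$ such that $f'(u),f'(v)<k^2$ at $z>z_1$. The function $\min(d_1,d_2)$ cannot attain a negative global minimum at $z>z_1$, because Eqs. (\ref{stat}) would give $d_n''<0$ there. Thus $d_{1,2}\geq0$ for all $z_0\geq z_1$.

Decrease $z_0$ as long as this property holds. The process stops at a finite $z_0$, since $u$ decays at $-\infty$. If $d_{1,2}\not\equiv0$ at that position, the maximum principle and Hopf's lemma give $d_n>0$ at $z>z_0$ and $d_n'(z_0)>0$. For a slightly smaller $z_0$ we then still have $d_n\geq0$ on $[z_0,z_1]$, hence everywhere, which is a contradiction. So $u$ and $v$ are even about a common point, which we take as $z=0$, and Hopf's lemma yields $u',v'<0$ at $z>0$.

\medskip
(b) \textit{The asymmetry decreases away from the center.} Define $s=(u+v)/2$, $w=(u-v)/2$, $p=s^2$, and $q=w^2$. Then
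\begin{equation}
s''=(k^2-V)s,\quad w''=(k^2+2K-\Phi)w, \label{sw}
\end{equation}
where
\begin{gather*}
V=\frac{f(u)+f(v)}{u+v}=\partial_pG,\quad \Phi=\frac{f(u)-f(v)}{u-v}=\partial_qG,\\
G=\tfrac12\left[F(u^2)+F(v^2)\right]=\sum c_{jl}\,p^jq^l .
\end{gather*}
Here and below $n=j+l\geq2$ and $c_{jl}=a_n\binom{2n}{2l}$.

At $z>0$, the function $\xi=\sqrt{u'v'}$ satisfies
\begin{equation*}
\frac{\xi''}{\xi}\leq\frac{u'''}{2u'}+\frac{v'''}{2v'}\leq k^2-\frac{f'(u)+f'(v)}2\leq k^2-\Phi,
\end{equation*}
the last step following from the convexity of $f'$. Hence $-\partial_z^2+k^2-\Phi\geq0$ on any half-line $z>z_0>0$ with the Dirichlet condition. If $w(z_0)=0$, Eq. (\ref{sw}) would give this operator the eigenvalue $-2K$, unless $w\equiv0$. Also, $w(0)=0$ implies $w\equiv0$, as $w'(0)=0$. For an asymmetric soliton we may thus assume $0<w<s$ everywhere.

Let $X=-s'/s$ and $Y=-w'/w$. The Wronskian $J=sw(Y-X)$ vanishes at $0$ and $\infty$, and
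\begin{gather}
J'=sw\,(\Phi-V-2K), \label{J}\\
\Phi-V=2uv\,\frac{\varphi(u^2)-\varphi(v^2)}{u^2-v^2}. \label{PhiV}
\end{gather}
Expression (\ref{PhiV}) is a series in $u,v$ with positive coefficients, so it decreases with $z$. Therefore $J'$ changes sign once, from plus to minus, and
\begin{equation}
Y>X>0\quad\text{at }z>0. \label{YX}
\end{equation}
Both functions are bounded: multiplying Eqs. (\ref{sw}) by $s'$ and $w'$ and integrating gives $X^2\leq k^2$ and $Y^2\leq k^2+2K$.

\medskip
(c) \textit{Proof of (i).} At $u=v=U$, the second variation splits into four scalar operators. In-phase perturbations are governed by $L_+=-\partial_z^2+k^2-f'(U)$ and $-\partial_z^2+k^2-\varphi(U^2)\geq0$, and out-of-phase ones by the same operators plus $2K$. The zero mode $U'$ of $L_+$ has one node, so $L_+$ has a single negative eigenvalue, $-E$, with an even eigenfunction $\chi>0$. We define $\kappa_S=E/4$.

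Together with the VK criterion, this gives stability for $k<1$ and $\kappa>\kappa_S$, and instability if $k>1$ or $\kappa<\kappa_S$. The soliton with $k=1$ is unstable too. Indeed, multiplying a nearby soliton by the factor $1+O((k-1)^2)$ which restores $g=4/3$, we obtain the energy difference
\begin{equation*}
4\int_1^k\left[M(x)-\tfrac43\right]x\,dx+O((k-1)^4),
\end{equation*}
which is negative for $k$ slightly above $1$. The remaining case, $\kappa=\kappa_S$, is treated in (e).

To locate $E$ we use Barta's method \cite{Barta}. For any positive $\xi\in H^2$, $E$ is the average of $\mathcal E=-(L_+\xi)/\xi$ with weight $\chi\xi$. Let $-\xi'/\xi=Y_0(X)$, where now $X=-U'/U$. Equation (\ref{U}) gives $X^2=2(\sigma-m)$ and $X'=\sigma^{-1}-\sigma$, and $f'(U)=2-6\sigma+3\sigma^{-1}+\sigma^{-3}$. Thus
\begin{equation}
\mathcal E=Y_0^2-\Big(\frac1\sigma-\sigma\Big)\frac{dY_0}{dX}+2m-6\sigma+\frac3\sigma+\frac1{\sigma^3}. \label{loc}
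\end{equation}
We make three choices of $Y_0$.

First, $Y_0=X[\gamma+1/(2m\sigma)]$ cancels all terms with $\sigma^{-3}$ and $\sigma^{-2}$, leaving
\begin{equation*}
\mathcal E=e_0+e_1\sigma+\Big(\frac1{2m^2}-3\gamma+4\Big)\frac1\sigma .
\end{equation*}
Under condition (\ref{gamma}) this equals $e_0+e_1(\sigma+m/\sigma)$, with $\gamma\geq3/2$ and hence $e_1\geq0$. As $2\sqrt m\leq\sigma+m/\sigma\leq1+m$, bounds (\ref{bounds}) follow.

Second, $\xi=U^2$ gives $\mathcal E=4\sigma+\sigma^{-1}+\sigma^{-3}-6m$, which decreases with $z>0$. Since $(\chi\xi'-\xi\chi')'=\chi\xi(\mathcal E-E)$, the Wronskian argument of (b) yields
\begin{equation}
-\chi'/\chi\geq2X\quad\text{at }z>0. \label{Y2X}
\end{equation}

Third, write $Y_0=k\eta(\tau)$, with $\tau=X/k\in(-1,1)$, and let $y=1/\sigma=[1-k^2(1-\tau^2)/2]^{-1}$. Then Eq. (\ref{loc}) becomes
\begin{equation*}
\frac{\mathcal E}{k^2}=\eta^2-1+\frac{1-\tau^2}2\left[(1+y)(y^2+4-\eta_\tau)+2\right].
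\end{equation*}
Take the $\eta$ generated by $\chi$ at a given $k$. Then $\mathcal E=E$ and, as in (b), $\eta^2\leq1+E/k^2$. The square bracket is thus nonnegative, whence $y^2+4-\eta_\tau\geq-1$, and the $y$-derivative of the bracket is at least $3$. Now increase $k$, keeping the function $\eta$ fixed. This increases $y$ at each $\tau$, so averaging $\mathcal E/k^2$ gives $d(E/k^2)/dk>0$. Hence $d\kappa_S/dg>0$.

\medskip
(d) \textit{A deformation that couples the SSB to compression.} For an asymmetric soliton, define $N_p=\int p\,dz$, $r=N_p^{-1}\int q\,dz\in(0,1)$, and $Q=q/r$. The symmetric soliton at $\kappa=\kappa_S$ is included as the case $r=0$, with $Q=\chi^2$ normalized to $N_p$, $Y=-\chi'/\chi$, and $\Phi=f'(U)$. In both cases $\sqrt Q$ solves the second of Eqs. (\ref{sw}). Let
\begin{equation*}
I_{jl}=\int p^jQ^l dz,\ \ T_p=\int X^2p\,dz,\ \ T_Q=\int Y^2Q\,dz.
\end{equation*}
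The difference $Q-p$ has zero integral. By Eq. (\ref{YX}) or (\ref{Y2X}), it changes sign once at $z>0$, from plus to minus. Integrating it against the decreasing function $p^{j-1}Q^l$, we find
\begin{equation}
I_{jl}\leq I_{j-1,l+1}. \label{order}
\end{equation}

We vary the imbalance and the width, as in the variational approximation \cite{VA}, but do so on the exact profile:
\begin{equation*}
p\to e^t(1-\epsilon)\,p(e^tz),\quad q\to e^t(r+\epsilon)\,Q(e^tz).
\end{equation*}
This keeps $\mathcal N$ fixed, while $H/2$ becomes
\begin{align*}
h(\epsilon,t)={}&e^{2t}\left[(1-\epsilon)T_p+(r+\epsilon)T_Q\right]\\
&+KN_p(r-1+2\epsilon)\\
&-\sum c_{jl}e^{(n-1)t}(1-\epsilon)^j(r+\epsilon)^lI_{jl}.
\end{align*}
By Eqs. (\ref{sw}), $h_t=h_\epsilon=0$ at the origin. In terms of $D_n=\sum_{j+l=n}c_{jl}(lr^{l-1}-jr^l)I_{jl}$, the latter equality reads
\begin{equation}
T_Q-T_p=\sum D_n-2KN_p. \label{T1}
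\end{equation}
Using $h_t=0$, we get the second derivatives
\begin{align}
h_{tt}&=-\sum c_{jl}(n-1)(n-3)r^lI_{jl},\notag\\
h_{\epsilon t}&=2(T_Q-T_p)-\sum(n-1)D_n, \label{hess}\\
h_{\epsilon\epsilon}&=-\sum c_{jl}\big[j(j-1)r^l-2jlr^{l-1}\notag\\
&\hspace{2.2cm}+l(l-1)r^{l-2}\big]I_{jl}.\notag
\end{align}
The second derivative along the path $t=3\epsilon$ is $\Delta=h_{\epsilon\epsilon}+6h_{\epsilon t}+9h_{tt}$. The soliton is unstable whenever $\Delta<0$.

To estimate the kinetic terms, we use the virial identities for Eqs. (\ref{sw}), $2T_p=-\int zV'p\,dz$ and $2T_Q=-\int z\Phi'Q\,dz$. Since $\int2z(jX+lY)p^jQ^ldz=I_{jl}$, they take the form
\begin{align}
2T_p&=\sum c_{jl}\,jr^l\Big(I_{jl}-\int2zXp^jQ^ldz\Big),\notag\\
2T_Q&=\sum c_{jl}\,lr^{l-1}\Big(I_{jl}-\int2zYp^jQ^ldz\Big). \label{vir}
\end{align}
At $z>0$ we have $X\leq(jX+lY)/n\leq Y$, therefore
\begin{equation}
2(T_Q-T_p)\leq\sum(1-1/n)D_n. \label{T2}
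\end{equation}

\medskip
(e) \textit{Proof of (ii).} Let $r=0$. Equation (\ref{Y2X}) implies $Y\geq2[(n-1)X+Y]/(n+1)$, so Eqs. (\ref{vir}) give
\begin{equation*}
2T_p=\sum a_n(n-1)I_{n0},\ \ 2T_Q\leq\sum\frac{n-1}{n+1}c_{n-1,1}I_{n-1,1}.
\end{equation*}
Substitution in Eqs. (\ref{hess}) yields
\begin{align*}
\Delta\leq\sum a_n\Big[&(n-1)(21-4n)I_{n0}-2\tbinom{2n}4I_{n-2,2}\\
&-\tbinom{2n}2\frac{(n-1)(4n-2)}{n+1}I_{n-1,1}\Big].
\end{align*}
By Eq. (\ref{order}), the bracket with $n=2$ is $13I_{20}-2I_{02}-12I_{11}\leq-I_{20}$. The brackets with $n\geq3$ are negative as well, since $21-4n\leq9<\binom{2n}2$. Thus $\Delta<0$, and the symmetric soliton is unstable at $\kappa=\kappa_S$. This completes the proof of (i).

Now fix $g<4/3$ and consider real even pairs with $\mathcal N=2g$. By (c), the second variation at $\kappa=\kappa_S$ has the single zero mode $w=\chi$, and is positive definite on its complement. Minimizing over the complement (the Lyapunov-Schmidt reduction) leaves a smooth even function of the amplitude $\alpha$ of this mode,
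\begin{equation*}
H_{\rm red}=H_0(\kappa)+8g(\kappa-\kappa_S)\alpha^2+\beta\alpha^4+\dots
\end{equation*}
At $\kappa=\kappa_S$, our path has $\alpha^2=\epsilon+O(\epsilon^2)$ and $H=H_0+\Delta\epsilon^2+O(\epsilon^3)$, hence $\beta\leq\Delta<0$. Asymmetric solitons therefore exist at
\begin{equation*}
\kappa-\kappa_S(g)=|\beta|\alpha^2/(4g)+O(\alpha^4),
\end{equation*}
and they are maxima of $H_{\rm red}$. As $\kappa_S$ grows with $g$, at fixed $\kappa$ this unstable branch goes toward smaller $g$, which proves (ii).

\medskip
(f) \textit{The bound on $\kappa$ in (iii).} Let $0<r<1$. In $h_{\epsilon t}$, we evaluate two thirds of the term $2(T_Q-T_p)$ by Eq. (\ref{T1}), and bound one third by Eq. (\ref{T2}). With $b_n=6n-16+2/n$, this gives
\begin{equation}
\Delta\leq-16KN_p+\sum c_{jl}R_{jl}I_{jl}, \label{Delta}
\end{equation}
\begin{align*}
R_{jl}={}&\left[j(b_n-j+1)-9(n-1)(n-3)\right]r^l\\
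&-l(b_n-2j)r^{l-1}-l(l-1)r^{l-2}.
\end{align*}

The terms with $n=2$ in Eq. (\ref{Delta}) are
\begin{equation*}
I_{20}+(30+36r)I_{11}+(9r^2+6r-2)I_{02}.
\end{equation*}
If the last coefficient is negative, Eq. (\ref{order}) bounds them by $(29+42r+9r^2)I_{11}$. Otherwise we use $rI_{02}\leq I_{11}$, which follows from $q<p$, and get $(37+45r-2/r)I_{11}$. Neither exceeds $(29+53r)I_{11}$.

The terms with $n=3$ are
\begin{align*}
\tfrac14\big[&2I_{30}+(20+50r)I_{21}-(30+20r-40r^2)I_{12}\\
&-(6r+8r^2)I_{03}\big]\leq(8r^2+6r-2)I_{21}.
\end{align*}

For $n\geq4$ all $R_{jl}$ are negative. Indeed, $b_n>2(n-1)$, and the square bracket in $R_{jl}$ is largest at $j=n$, where it equals $-4n^2+21n-25<0$. We drop those of these terms which have $n\geq7$ or $l=0$, and apply Eq. (\ref{order}) to the rest. The terms of order $n=4,5,6$ are then at most $-a_nB_nI_{n-1,1}$, where $B_n=-\sum_{l\geq1}\binom{2n}{2l}R_{jl}$:
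\begin{align*}
B_4={}&210+1008r+1398r^2+552r^3+27r^4,\\
B_5={}&708+5976r+14400r^2+11744r^3\\&+2664r^4+72r^5,\\
B_6={}&1672+21274r+78177r^2+107580r^3\\&+53765r^4+7690r^5+135r^6.
\end{align*}

Set $\ell=5+9r$. For $0\leq r\leq1$,
\begin{gather*}
29+53r\leq5.9\,\ell,\quad 8r^2+6r-2\leq\ell^2/16,\\
B_4\geq1.15\,\ell^3,\quad B_5\geq0.92\,\ell^4,\quad B_6\geq0.5\,\ell^5 .
\end{gather*}
Each inequality follows by Abel summation: the larger side minus the smaller one is a polynomial in $r$ whose coefficients, taken in ascending order, have positive partial sums. Since $I_{n-1,1}=\int p^{n-1}Q\,dz$, we arrive at
\begin{gather*}
\Delta\leq\int\left[\Pi(\ell p)-16K\right]Q\,dz,\\
\Pi(x)=5.9x+\frac{x^2}{16}-\frac{23x^3}{160}-\frac{23x^4}{320}-\frac{7x^5}{256}.
\end{gather*}
On $[0,1]$ we have $\Pi<6$. At $x\geq1$, $\Pi$ is concave, with $\Pi(2)=8.875$ and $\Pi'(2)=-1/16$, hence $\Pi\leq8.9375$. If $\kappa\geq0.28$, then $16K\geq8.96$ and $\Delta<0$, so every asymmetric soliton is unstable.

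\medskip
(g) \textit{The bound on $g$ in (iii).} The potential $V$ is the mean of $\varphi(u^2)$ and $\varphi(v^2)$ with weights $u/(u+v)$ and $v/(u+v)$. Define an effective density $\nu$ by $\varphi(\nu)=V$. Jensen's inequality gives $\nu\geq(u^3+v^3)/(u+v)=p+3q$.

Regard $q$, $V$ and $\nu$ as functions of $p$ at $z>0$. By Eq. (\ref{YX}), $p\,dq/dp\geq q$, so $p\,dV/dp\geq(p\partial_p+q\partial_q)V$. The latter is the same weighted mean of $x\varphi'(x)$, taken at $x=u^2$ and $v^2$. Further, $x\varphi'$ is a convex function of $\varphi$, because the slope $1+x\varphi''/\varphi'$ increases for a series with positive coefficients. Jensen's inequality now yields $p\,dV/dp\geq\nu\varphi'(\nu)$, i.e., $\nu/p$ is nondecreasing in $p$. Integrating the first of Eqs. (\ref{sw}), we obtain
\begin{equation*}
k^2-X^2=\frac1p\int_0^pV\,dp\leq\frac{F(\nu)}\nu=2-2\sqrt{1-\nu}.
\end{equation*}
It follows that $\sqrt{1-\nu}\leq m+X^2/2$, and that
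\begin{equation*}
X'=V-(k^2-X^2)\geq\nu/\sqrt{1-\nu}.
\end{equation*}
Thus $\nu\leq(m+X^2/2)X'$. As $X$ runs from $-k$ to $k$,
\begin{equation}
g\leq\int(p+3q)\,dz\leq M(k). \label{mass}
\end{equation}

Next, multiply Eq. (\ref{J}) by the increasing function $s/w+w/s$ and integrate by parts over $z>0$. Since $J>0$, we find $\int(p+q)(\Phi-V)dz\leq2Kg$. By Eq. (\ref{PhiV}) and the convexity of $\varphi$, the integrand is at least $vf(u)+uf(v)$. By Eqs. (\ref{stat}), the integral of the latter is $2\int(u'v'+\lambda uv)dz-2Kg$. As $u'v'\geq0$,
\begin{equation}
\int(p-q)\,dz=\int uv\,dz\leq\frac{2Kg}{k^2+K}. \label{overlap}
\end{equation}
The integrals in Eqs. (\ref{mass}) and (\ref{overlap}) add up to $2g$. Combining these inequalities gives
\begin{equation}
g\leq\tfrac12(1+\theta)M(k),\quad\theta=\min(1,K/k^2). \label{g}
\end{equation}
Since $K\geq\theta k^2$, this implies
\begin{equation*}
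g-1.1K\leq(1-\theta)M/2+\theta\,(M-1.1k^2).
\end{equation*}
Here $M/2\leq2/3$. The concave function $M-1.1k^2$ peaks between $k=0.5$ and $0.6$, and has the value $0.66$ and slope $-0.04$ at $k=0.6$, so it does not exceed $0.664$. Hence $g<2/3+2.2\kappa$ for all positive asymmetric solitons, stable or not.

\medskip
(h) \textit{Proof of (iv).} Let $\tilde\sigma(x)=\sqrt{1-x}$ at $x\leq3/4$, and $\tilde\sigma=1/2$ otherwise. Replace $F$ in $H$ by $\tilde F(x)=x\int_0^xdx'/\tilde\sigma(x')$, and call the result $\tilde H$. Note that $\tilde F=F$ at $x\leq3/4$, and $x^2\leq\tilde F\leq2x^2$.

At $\mathcal N=2g$, the infimum of $\tilde H+K\mathcal N$ is finite by the Gagliardo-Nirenberg inequality, and negative, as broad symmetric profiles show. By rearrangement \cite{LL}, there is a minimizing sequence of nonnegative, even, decreasing pairs. It is bounded in $H^1$, and hence precompact in $L^4$, so the functional at its weak limit does not exceed the infimum. The limit cannot have a smaller norm: as $\tilde F/x$ increases, scaling up its amplitude would produce a still lower value. Thus a minimizer exists. It solves Eqs. (\ref{stat}) with the modified nonlinearity, and $u,v>0$.

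Let $\rho=u^2+v^2$ and $Z=-\rho'/(2\rho)$. The first integral,
\begin{equation}
u'^2+v'^2=\lambda\rho-2Kuv-\tilde F(u^2)-\tilde F(v^2), \label{first}
\end{equation}
eliminates both $\lambda$ and $K$ from $\rho''$. Together with $u'^2+v'^2\geq\rho Z^2$, it gives
\begin{equation}
Z'\leq\frac1\rho\left[\frac{u^4}{\tilde\sigma(u^2)}+\frac{v^4}{\tilde\sigma(v^2)}\right]\leq\frac\rho{\tilde\sigma(\rho)}-\frac{2u^2v^2}\rho. \label{Z}
\end{equation}
Multiplying by $2Z$ and integrating, we get $Z^2<Z_0^2\equiv\int_\rho^{\rho(0)}dx/\tilde\sigma(x)$ wherever $\rho<\rho(0)$. Suppose that $\rho(0)=3/4+\zeta^2/2$ with $\zeta\geq0$. Then
\begin{equation}
2g>\int_0^{\rho(0)}\frac{d\rho}{Z_0}=\frac23\left[(2-\zeta^2)\sqrt{1+\zeta^2}+\zeta^3\right]. \label{low}
\end{equation}
The right-hand side equals $4/3$ at $\zeta=0$, and its derivative is $2\zeta^2(1-\zeta/\sqrt{1+\zeta^2})\geq0$. Consequently, $g\leq2/3$ forces $\rho(0)<3/4$. In that case $\tilde H=H$ near the minimizer, which is therefore a stable soliton.

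For $\kappa\leq\kappa_S$ this soliton is asymmetric, by (i). At $\kappa=\kappa_S$ its energy is strictly below that of the symmetric soliton of the lower branch. This strict inequality persists at slightly larger $\kappa$, which proves (iv).

\medskip
(j) \textit{Proof of (v).} At $K=0$ and $\lambda=1$, the linearization of Eqs. (\ref{stat}) at $(U,0)$ is $\mathrm{diag}(L_+,1-\partial_z^2)$, which is invertible on real even functions. Hence there is a locally unique analytic family of solitons for $(\lambda,K)$ near $(1,0)$. In it, $u$ is even in $K$, and $v=K(\lambda-\partial_z^2)^{-1}U+O(K^3)$, where $U$ is taken at $k=\sqrt\lambda$. The derivatives of $H+\lambda\mathcal N$ along the family with respect to $K$ and $\lambda$ are $-2\int uv\,dz$ and $\mathcal N$. Therefore
\begin{equation*}
\mathcal N=M(\sqrt\lambda)-K^2\Gamma'(\lambda)+O(K^4),
\end{equation*}
where $\Gamma(\lambda)=\int U(\lambda-\partial_z^2)^{-1}U\,dz$. As a function of $\lambda$, $g=\mathcal N/2$ has a nondegenerate maximum,
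\begin{equation}
g_A=\tfrac23+C_0\kappa^2+O(\kappa^4),\quad C_0=-2\Gamma'(1). \label{C0}
\end{equation}
The spectral assumptions of the VK criterion persist from $K=0$, so the family is stable on the rising side of the maximum. Together with (iv), this provides stable solitons for all $g<g_A$.

The family has a member with $\rho(0)=3/4$. For it, the last term in Eq. (\ref{Z}) makes $Z_0^2-Z^2$ at $z\geq1$ larger than a positive multiple of $K^2$. The same is then true for $2g-4/3$, by the argument that led to Eq. (\ref{low}). Hence $C_0>0$.

It remains to exclude other stable solitons with $g\geq2/3$ as $K\to0$. Symmetric ones are ruled out by (i). For asymmetric ones, Eq. (\ref{mass}) keeps $k$ away from zero, and Eq. (\ref{g}) then forces $k\to1$ and $g\to2/3$. By Eq. (\ref{overlap}), $v\to0$ in $L^2$, and also uniformly, as $v'$ is bounded. The amplitude $u(0)$ stays away from zero, because $V(0)\geq k^2$, so the first integral (\ref{first}), written with $F$, gives $u(0)^2\to3/4$. Thus $u\to U$ locally uniformly. The convergence holds in $L^2$ because the norms converge, and then in $H^2$ by Eqs. (\ref{stat}). The soliton therefore belongs to the above family, and $g\leq g_A$.

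\textit{Conclusion}. We have derived the stability region of symmetric solitons in the coupled NPSEs for all values of the coupling, and the full phase diagram for $\kappa\geq0.28$. The symmetric soliton loses its stability through a subcritical SSB for all $\kappa<\kappa_*\approx1.6$, a range about fifteen times wider than reported in Ref. \cite{SMT}. For $0.28\leq\kappa<\kappa_*$ no stable asymmetric soliton is available, hence the SSB line is itself the collapse border. This border reaches $g=4/3$ at the finite coupling $\kappa_*$. At weak coupling, the collapse border is a parabola starting from $g=2/3$.

The bounds in (iii) are not claimed to be sharp. They place the largest coupling that admits \emph{stable} asymmetric solitons between $0.095$ and $0.28$, which is consistent with the numerical value $0.108$. The existence of a stable soliton remains undecided only inside the wedge $2/3<g<2/3+2.2\kappa$, $\kappa<0.28$, $\kappa\leq\kappa_S(g)$. Locating the A--C border in this wedge beyond expansion (\ref{C0}), and describing the real-time dynamics in region C, are left for further work.

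\end{document}
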